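\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ab}{\bar\alpha}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\J}[1]{\mathcal J\!\left[#1\right]}

\begin{document}
\title{Tensor and scalaron radiation from binaries in $f(R)$-gravity\\ to 1.5 post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In analytic $f(R)$-gravity a binary emits a massive scalar mode as well as tensor waves. The scalar luminosity has so far been known only to the order of the Einstein quadrupole formula. We obtain the total luminosity through 1.5 post-Newtonian orders beyond that formula, that is 2.5 orders beyond the dipole, for nonspinning bodies of arbitrary masses and scalar charges on circular orbits. The dependence on the ratio of scalar mass to orbital frequency is kept exactly and is given by elementary functions. The new terms include scattering on the Yukawa cloud of the binary, which depends on $f'''(0)$, and the conversion of scalar and tensor waves into each other. The result also holds in massive scalar-tensor theories.
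\end{abstract}

\maketitle

\section{Introduction}

The orbital decay of PSR 1913+16 turned gravitational radiation into a quantitative test of General Relativity (GR). Interferometers now follow the same process up to merger, where the quadrupole formula is no longer accurate enough and post-Newtonian (PN) corrections are needed. An alternative theory has to be worked out to a similar accuracy before it can be compared with such signals. We call $n$PN a term of order $v^{2n}$ relative to the quadrupole formula, $v$ being the orbital velocity. Dipole radiation is then $-1$PN.

Analytic $f(R)$-gravity adds to GR one massive scalar, the scalaron. De Laurentis and Capozziello \cite{DC} proposed a modified quadrupole formula for these models and confronted it with PSR 1913+16. The linearized theory was also studied in \cite{NJ,BG}. Leading multipole formulas for a massive scalar are given in \cite{KKF,ABWZ,NMJ}, and nonlinear corrections were considered in \cite{Huang}. The most accurate result that we know of is due to Diedrichs, Schmitt and Sagunski \cite{DSS}, who computed the scalar luminosity of circular binaries through 0PN. It underlies the recent test of $R^2$-gravity in \cite{GS}. Other recent work treats the 1PN motion \cite{GHV} or the leading fluxes \cite{WSL}.

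For a \emph{massless} scalar the luminosity is known through 1.5PN \cite{DEF,Lang,BBT,AK}. That calculation does not carry over directly. If the scalar mass $m$ is comparable to the orbital frequency $\Omega$, the Yukawa cloud of the binary is as large as a wavelength and cannot be treated as part of a compact source. Moreover, terms odd in $v$ that are dissipative for $m=0$ acquire conservative parts.

In this paper we bring the massive theory to 1.5PN order for circular orbits. The main result is Eq.~(\ref{flux}). All of its dependence on $m$ and on the self-interaction is derived here. From the literature we take the GR luminosity, the massless 1PN Lagrangian, and one coefficient of the massless dipole. As usual in this subject, the calculation is a formal expansion for point-like bodies.

In Sec.~\ref{s2} we write the field equations and set up the approximation. Sec.~\ref{s3} gives the effective sources and the orbit. In Sec.~\ref{s4} we compute the radiated moments and the luminosity. Applications, including the eccentric orbit of PSR 1913+16, are in Sec.~\ref{s5}, and conclusions in Sec.~\ref{s6}.

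\section{Field equations and post-Minkowskian expansion}
\label{s2}

We use signature $(-,+,+,+)$ and $G=c=1$, and take $f(R)=R+\frac12f_0''R^2+\frac16f_0'''R^3+\dots$ with $f_0''>0$. Set $f'(R)=e^{-2\varphi/\sqrt3}$ and let $g_{\mu\nu}$ be $f'$ times the physical metric. The two metrics agree at infinity. The action becomes
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R[g]-2(\partial\varphi)^2-4V\big]-\sum_{A=1,2}\int M_A(\varphi)\,d\tau_A ,
\label{action}
\end{equation}
where $4V=(Rf'-f)/f'^2$. Expanding,
\begin{equation}
V=\frac{m^2}2\varphi^2+\frac{\lambda m^2}3\varphi^3+\dots,\qquad m^2=\frac1{3f_0''},\qquad \lambda=\sqrt3\left(1+\frac{f_0'''}{3f_0''^2}\right).
\end{equation}
The functions $M_A(\varphi)$ describe the structure of the bodies \cite{DEF}. We write $q_A=M_A'=\alpha_AM_A$ and $q_A'=M_A''=(\alpha_A^2+\beta_A)M_A$. A weakly self-gravitating body has $\alpha_A=1/\sqrt3$ and $\beta_A=0$, while a black hole has $\alpha_A=\beta_A=0$. We leave these parameters and $\lambda$ free, and count them as $O(1)$.

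In harmonic gauge, with $\bar h^{\mu\nu}=\eta^{\mu\nu}-\sqrt{-g}g^{\mu\nu}$ and the flat operator $\Box$, the field equations are
\begin{gather}
\Box\bar h^{\mu\nu}=-16\pi\tau^{\mu\nu},\qquad(\Box-m^2)\varphi=4\pi\sigma,\\
\sigma=\sum_AM_A'(\varphi)\frac{d\tau_A}{dt}\delta^3(\bm x-\bm x_A)+\frac1{4\pi}\Big[\partial_\mu(\bar h^{\mu\nu}\partial_\nu\varphi)+\sqrt{-g}\,V'-m^2\varphi\Big].
\label{sigma}
\end{gather}
Here $\tau^{\mu\nu}$ is the conserved pseudo-tensor of matter, gravity and the scalar. Let $\tilde\sigma_\omega(\bm k)$ be the spatial Fourier transform of the part of $\sigma$ proportional to $e^{-i\omega t}$. Inserting the outgoing solution in the flux $-\dot\varphi\nabla\varphi/4\pi$ gives the scalar luminosity
\begin{equation}
F_S=\sum_{\omega>m}2\omega k\,\big\langle|\tilde\sigma_\omega(\bm k)|^2\big\rangle_{\rm directions},\qquad k=|\bm k|=\sqrt{\omega^2-m^2}.
\label{FS}
\end{equation}

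For the binary we define
\begin{gather}
M=M_1+M_2,\quad X_A=M_A/M,\quad\nu=X_1X_2,\quad\xi=X_1-X_2,\quad Q=q_1+q_2=\ab M,\nonumber\\
\cG=1+\alpha_1\alpha_2,\quad\epsilon=\frac{\alpha_1\alpha_2}{\cG},\quad\bar\beta=\frac{X_2\beta_1\alpha_2^2+X_1\beta_2\alpha_1^2}{2\cG^2},\quad v=(\cG M\Omega)^{1/3},\quad\mu=\frac m\Omega .
\end{gather}
We expand in $v$ at fixed $\mu$, away from the thresholds $\mu=1,2,3$. The separation $r$ then obeys $mr=O(v)$. A 1.5PN luminosity requires the scalar dipole to relative order $v^5$, the tensor and scalar quadrupoles to relative order $v^3$, and the next multipoles at leading order. Terms of relative order $v^4$ and $v^5$ are needed only when the dipole radiates, that is for $\mu<1$.

We use the expansion by regions with dimensional regularization \cite{BS,GR}. Each field has a potential part, with momenta of order $1/r$, and a radiation part, with momenta of order $\Omega$. For the scalar Green function this is the splitting
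\begin{equation}
\frac{e^{-\kappa r}}r=\frac{\cosh\kappa r}r-\frac{\sinh\kappa r}r,\qquad\kappa=\sqrt{m^2-(\omega+i0)^2}.
\label{split}
\end{equation}
Eliminating the potential parts from the gauge-fixed action gives a Lagrangian and near-zone sources $\sigma_N$, $\tau_N^{\mu\nu}$. Their expansions proceed in steps of $v^2$.

Each integration over a radiation momentum costs at least a factor $M\Omega=O(v^3)$, so one such integration is enough. It can occur in two ways. A radiation field can act back on the binary, or two radiation fields can meet at a cubic vertex and produce the outgoing wave.

Choose phases so that the leading amplitudes are real. Radiation reaction and propagation phases then give imaginary corrections. These start at relative order $v^3$ and change a squared modulus only at relative order $v^6$. We therefore keep real parts only. In particular, the back-action of the gravitational radiation field, which is odd in $\kappa=-i\omega$, drops out. That of the scalar does not, because $\kappa$ is real for $|\omega|<m$.

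\section{Effective sources and orbital motion}
\label{s3}

\subsection{Even orders}

Write $\bm x_1-\bm x_2=r\bm n$, $r_A=|\bm x-\bm x_A|$ and $\bm x_c=(\bm x_1+\bm x_2)/2$. For $m=0$ the Lagrangian through relative order $v^2$ is \cite{DEF}
\begin{align}
L^{(0)}={}&\sum_AM_A\Big(\frac{v_A^2}2+\frac{v_A^4}8\Big)+\frac{\cG M_1M_2}r\Big[1+\frac32(v_1^2+v_2^2)-\frac72\bm v_1\!\cdot\!\bm v_2\nonumber\\
&-\frac12(\bm n\!\cdot\!\bm v_1)(\bm n\!\cdot\!\bm v_2)-2\epsilon(\bm v_1-\bm v_2)^2-\frac{\cG M(1+2\bar\beta)}{2r}\Big].
\label{L0}
\end{align}
Since $m^2r^2=O(v^2)$, the $m$-dependent terms through relative order $v^4$ are of two kinds only.

The first is single scalar exchange between the charges $q_A\sqrt{1-v_A^2}$. Its kernel is $1/r+\kappa^2r/2+\kappa^4r^3/24$, with $\kappa^2=m^2-\partial_{t_1}\partial_{t_2}$.

The second consists of static terms with one more power of $G$. For these we may use $g_{00}=-e^{-2U}$, $g_{ij}=e^{2U}\delta_{ij}$ and $\varphi=-\psi$, where $U=\sum M_A/r_A$ and $\psi=\sum q_A\cosh(mr_A)/r_A$. The $O(m^2)$ parts of the worldline terms $q_AU\psi$ and $q_A'\psi^2$ are constants. Since $\sqrt{-g}g^{ij}=\delta^{ij}$, the only cubic bulk term is $-\frac{m^2}{4\pi}(U\psi^2-\lambda\psi^3/3)$. The regularized integrals we need are
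\begin{equation}
\int\frac{d^3x}{r_1^2r_2}=-4\pi\ln r+{\rm const},\qquad\int\frac{\chi\,d^3x}{r_1r_2}=-2\pi r\,\chi(\bm x_c)\quad(\chi\text{ of degree}\le1).
\end{equation}
Up to a constant, the two kinds of terms add up to
\begin{equation}
L^{(m)}=q_1q_2\Big\{\frac{m^2r}2\Big[1-\frac{v_1^2+v_2^2-\bm v_1\!\cdot\!\bm v_2-(\bm n\!\cdot\!\bm v_1)(\bm n\!\cdot\!\bm v_2)}2\Big]+\frac{m^4r^3}{24}\Big\}+\nu\cG^2M^3\,C\,m^2\ln r,
\label{Lm}
\end{equation}
where $C=[X_1\alpha_1^2+X_2\alpha_2^2+\alpha_1\alpha_2(2-\lambda\ab)]/\cG^2$.

The same counting applies to the source (\ref{sigma}), whose static bulk part is $m^2(\lambda\psi^2-2U\psi)/4\pi$. For a function $\chi$ varying on the scale of a wavelength,
\begin{align}
\int\sigma_N\chi\,d^3x={}&\sum_Aq_A\sqrt{1-v_A^2}\,\chi(\bm x_A)-\sum_{A\ne B}\frac{q_AM_B+q_A'q_B}r\chi(\bm x_A)\nonumber\\
&-\frac{m^2r}2\sum_{A\neq B}\big[q_A'q_B\,\chi(\bm x_A)+(\lambda q_A-2M_A)q_B\,\chi(\bm x_c)\big]+\dots
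\label{amp}
\end{align}
The second line is of relative order $v^4$ and is needed only for the monopole and the dipole. The dots stand for terms of relative order $v^4$ that are the same as in the massless theory, and for terms of order $v^6$.

On a circular orbit $\bm x_A=y_A\bm n$, with $\bm n=\bm e\,e^{-i\Omega t}+{\rm c.c.}$ and $\bm e\cdot\bm e=0$. The moment $N_\ell$, of frequency $\ell\Omega$, is (\ref{amp}) evaluated on the regular $(\ell,\ell)$ spherical wave $\chi_\ell$. On the line $\bm x=y\bm n$ we normalize these waves as
\begin{equation}
\chi_0=1+\frac{m^2y^2}6+\frac{m^4y^4}{120},\quad\chi_1=y-\frac{k^2y^3}{10}+\frac{k^4y^5}{280},\quad\chi_2=y^2-\frac{k^2y^4}{14},\quad\chi_3=y^3,
\label{chi}
\end{equation}
to the required order. Thus $N_\ell=\sum q_Ay_A^\ell$ at leading order, and the mode contributes $(-i\bm k\cdot\bm e)^\ell N_\ell/\ell!$ to $\tilde\sigma$.

\subsection{Odd orders}

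The second term of (\ref{split}) produces a field that is regular at the binary. With $\kappa_1=\kappa(\Omega)$, its real part begins as
\begin{equation}
\varphi_{\rm reg}=mN_0+\tfrac16m^3Q|\bm x|^2-\tfrac13(\re\kappa_1^3)\,N_1\,\bm n\cdot\bm x .
\label{reg}
\end{equation}
It adds $-\frac12\int\sigma_N\varphi_{\rm reg}\,d^3x$ to the Lagrangian. Decomposing the kernel $\sinh(\kappa|\bm x-\bm x'|)/|\bm x-\bm x'|$ in multipoles gives
\begin{equation}
L^{\rm odd}=-\frac m2N_0^2+\frac{\re\kappa_1^3}6N_1^2-\frac{m^5}{360}N_2^2 .
\label{Lodd}
\end{equation}
The last term comes from the static quadrupole, $\sum q_Ay_A^2P_2(0)=-N_2/2$. The oscillating quadrupole contributes at relative order $v^5$, and only for $\mu>2$, where this order is not needed.

The constant $mQ$ in (\ref{reg}) does not change during the inspiral. We absorb it by defining from now on \emph{all body parameters at $\varphi=mQ$} instead of $\varphi=0$. Write
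\[
-\tfrac m2N_0^2={\rm const}-mQN_0-\tfrac m2(N_0-Q)^2 .
\]
Because the action is stationary in the potential fields, the redefinition accounts for exactly that part of $-mQN_0$ which comes from the worldline term of (\ref{sigma}) with $\chi=1$. The divergence in (\ref{sigma}) gives nothing for $\chi=1$. Everything that remains is displayed in (\ref{amp}).

\subsection{The circular orbit}

We parametrize the positions by
\begin{equation}
y_1=\frac{\cG M}{v^2}(X_2\rho+\nu\zeta),\qquad y_2=\frac{\cG M}{v^2}(-X_1\rho+\nu\zeta),
\end{equation}
so that $\rho$ measures the separation and $\zeta$ a common displacement. Define
\begin{gather}
s_\ell=\alpha_1X_2^{\ell-1}+(-1)^\ell\alpha_2X_1^{\ell-1},\qquad t_\ell=\Big(\alpha_1+\frac{\beta_1\alpha_2}\cG\Big)X_2^\ell+(-1)^\ell\Big(\alpha_2+\frac{\beta_2\alpha_1}\cG\Big)X_1^\ell,\nonumber\\
w=\frac{\lambda\alpha_1\alpha_2-\alpha_1-\alpha_2}\cG,\qquad t'=t_1-\frac{\alpha_1X_2-\alpha_2X_1}\cG-\xi w,
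\end{gather}
and let $s'_\ell$ be $s_\ell$ with $\alpha_A$ replaced by $\alpha_A^2+\beta_A$. Note that $\nu s_0=\ab$. In units of $\nu M(\cG M/v^2)^\ell$, the sums $\sum q_Ay_A^\ell$ and $\sum(q_AM_B+q_A'q_B)y_A^\ell/r$ equal $S_\ell$ and $v^2\cT_\ell$, where to first order in $\zeta$
\begin{equation}
S_\ell=s_\ell\rho^\ell+\ell\nu s_{\ell-1}\rho^{\ell-1}\zeta,\qquad\cT_\ell=t_\ell\rho^{\ell-1}+\ell\nu t_{\ell-1}\rho^{\ell-2}\zeta .
\end{equation}
In particular $N_0-Q=\nu Mv^2n_0$ at leading order, with $n_0=(\mu^2-3)S_2/6-\cT_0$.

Equations (\ref{L0}), (\ref{Lm}) and (\ref{Lodd}) now give $L=\nu Mv^2\sum_nv^n\cL_n$. With $K=\re(\mu^2-1)^{3/2}$,
\begin{align}
\cL_0&=\frac{\rho^2+\nu\zeta^2}2+\frac1\rho,\nonumber\\
\cL_2&=\frac{1-3\nu}8\rho^4+\frac{3+\nu-4\epsilon+\epsilon\mu^2}2\rho-\frac{1+2\bar\beta}{2\rho^2}+\frac{\nu\xi\zeta}2(1-\rho^3)+\nu^2\zeta^2\Big(\frac{3\rho^2}4-\frac1{2\rho}\Big),\nonumber\\
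\cL_3&=\frac{\nu KS_1^2-\ab\mu^3S_2}{6\cG},\label{Ln}\\
\cL_4&=\cL_4^{(0)}-\frac{\epsilon\mu^2\rho^2}4\big[(1-\nu)\rho-\nu\xi\zeta\big]+\frac{\epsilon\mu^4\rho^3}{24}+C\mu^2\ln\frac\rho{v^2},\nonumber\\
\cL_5&=-\frac\mu\cG\Big\{\ab\mu^2\Big[\frac{\mu^2-10}{120}S_4-\frac{\cT_2}6-w\rho\Big]+\frac{\nu n_0^2}2+\frac{\nu\mu^4S_2^2}{360}\Big\}\qquad(\mu<1).\nonumber
\end{align}
Here $\cL_4^{(0)}$ is the massless term, and powers of $\zeta$ that do not affect the solution are omitted.

The orbit makes $L$ stationary in $\rho$ and $\zeta$ at fixed $\Omega$. Put $\rho=1+\sum\rho_nv^n$ and $\zeta=\sum\zeta_nv^n$. At $(\rho,\zeta)=(1,0)$ one has $\partial_\rho^2\cL_2=-\frac32(1+3\nu+4\bar\beta)$, $\partial_\rho\partial_\zeta\cL_2=-\frac32\nu\xi$ and $\partial_\zeta^2\cL_2=\nu^2/2$. Solving order by order, we find $\zeta_2=0$ and
\begin{align}
\rho_2&=-a_0-\frac{\epsilon\mu^2}6,\qquad a_0=\frac{3-\nu-2\epsilon+2\bar\beta}3,\nonumber\\
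\rho_3&=\frac{\ab s_2\mu^3-\nu s_1^2K}{9\cG},\qquad\zeta_3=\frac{\ab s_1(\mu^3-K)}{3\cG},\nonumber\\
\rho_4^{(m)}&=\mu^2\Big[\frac{\epsilon(9-11\nu-4\epsilon-2\bar\beta)}{18}-\frac C3\Big]+\frac{\epsilon(2\epsilon-3)\mu^4}{72},\qquad\zeta_4^{(m)}=-\frac{\xi\epsilon\mu^2}2,\nonumber\\
\rho_5&=\Big(3\rho_2+\frac{1+3\nu+4\bar\beta}2\Big)\rho_3+\frac{\nu\xi\zeta_3}2\label{orbit}\\
&\quad+\frac\mu{3\cG}\Big\{\ab\mu^2\Big[\frac{\mu^2-10}{30}s_4-\frac{t_2}6-w\Big]+\nu n_0\Big[\frac{\mu^2-3}3s_2+t_0\Big]+\frac{\nu\mu^4s_2^2}{90}\Big\},\nonumber\\
\zeta_5&=\frac{3\xi\rho_3}2+\Big(\rho_2-\frac\nu2\Big)\zeta_3+\frac\mu\cG\Big\{\ab\mu^2\Big[\frac{\mu^2-10}{30}s_3-\frac{t_1}3\Big]+\nu s_1\Big[\frac{\mu^2-3}3n_0+\frac{\mu^4s_2}{90}\Big]\Big\}.\nonumber
\end{align}
The label $(m)$ denotes the $m$-dependent part. In (\ref{orbit}) and from here on, $n_0=(\mu^2-3)s_2/6-t_0$.

\section{Radiated moments and energy flux}
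\label{s4}

\subsection{Interactions in the wave zone}

It remains to compute the sources that are quadratic in the radiation fields. Let $h^{\mu\nu}$ and $\theta^{\mu\nu}$ be the trace reverses of $\bar h^{\mu\nu}$ and $\tau_N^{\mu\nu}$. By the gauge condition and the linear scalar equation, the quadratic bulk part of (\ref{sigma}) equals $(\lambda m^2\varphi^2+h^{\mu\nu}\partial_\mu\partial_\nu\varphi)/4\pi$, up to a term proportional to $h^\mu{}_\mu\sigma_N$. That term contains the gravitational radiation field at the binary, so it is imaginary.

Let the two fields $a,b$ have momenta $\bm p$ and $\bm p'=\bm k-\bm p$, and frequencies $\omega_a+\omega_b=\omega$. Their masses $m_a,m_b$ and the mass $m_c$ of the outgoing wave are $0$ or $m$, and $\kappa_{a,b}^2=m_{a,b}^2-\omega_{a,b}^2$. For a polynomial $N$, a Feynman parameter gives
\begin{gather}
\J N\equiv8\pi\int\frac{d^3p}{(2\pi)^3}\frac{N}{(\bm p^2+\kappa_a^2)(\bm p'^2+\kappa_b^2)}=\int_0^1du\,\frac{\langle N\rangle}\Delta,\label{master}\\
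\Delta^2=(1-u)m_a^2+um_b^2-u(1-u)m_c^2-(\omega_a-u\omega)^2 .\nonumber
\end{gather}
The average is taken with $\bm p=u\bm k+\bm P$, where odd powers of $\bm P$ vanish and
\[
\langle P_iP_j\rangle=-\Delta^2\delta_{ij},\qquad\langle P_iP_jP_kP_l\rangle=\tfrac13\Delta^4(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
If a denominator cancels, then $\J{\bm p'^2+\kappa_b^2}=-2\kappa_a$ and $\J{(\bm p'^2+\kappa_b^2)\,\bm p}=0$. For $m>0$ and nonzero frequencies the three waves cannot all be on shell. The real part is therefore independent of the $i0$ prescriptions, and comes from the interval where $\Delta^2>0$.

The wave-zone sources are
\begin{align}
\tilde\sigma_W&=\frac{\lambda m^2}2\sum\J{\tilde\sigma_N(\bm p)\tilde\sigma_N(\bm p')}+2\sum\J{\tilde\sigma_N(\bm p)\,p_\mu p_\nu\tilde\theta^{\mu\nu}(\bm p')},\label{sW}\\
\tilde\tau_W^{ij}&=-\frac12\sum\J{p^ip'^j\,\tilde\sigma_N(\bm p)\tilde\sigma_N(\bm p')}.\label{tW}
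\end{align}
The sums run over ordered pairs of frequencies. Equation (\ref{tW}) is the scalar stress $\partial_i\varphi\partial_j\varphi/4\pi$, of which only the transverse traceless part is needed. The purely gravitational nonlinearity is that of GR.

A source of frequency $j\Omega$ is smaller than a monopole by $v^{|j|}$. The gravitational source with $j=\pm1$ is smaller by $v^3$, because the mass dipole vanishes. The pairs of harmonics that matter are thus $(0,1)$ and $(2,-1)$ for the dipole, and $(0,2)$ and $(1,1)$ for the quadrupoles. For $(2,-1)$ we have $|\omega_a-u\omega|\ge\Omega>m$, so $\Delta^2<0$ and there is no real part. Five cases remain. In each of them $z=m/k$.

\emph{(a) Static metric and scalar wave.} Take the static graviton as field $a$ and give it a small mass $m_g$, so that $\Delta^2=(1-u)m_g^2-u^2k^2$. As $m_g\to0$, $\re\int du/\Delta\to\pi/2k$, while any extra factor of $u$ or $\Delta^2$ gives zero. Hence only the total energy $\mathcal M=M(1-\nu v^2/2)$ contributes, through $p_\mu p_\nu\tilde\theta^{\mu\nu}=\mathcal M(\omega^2-m^2/2)$. This gives
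\begin{equation}
\delta N_\ell=\frac{\pi\mathcal M(2\omega^2-m^2)}{2k}N_\ell ,
\label{ca}
\end{equation}
the first-order term of the known Coulomb factor of a massive wave \cite{Unruh}.

\emph{(b) Static scalar and scalar wave.} Here $\Delta^2=(1-u)m^2-u^2k^2$. Let $I_n=k\,\re\int u^ndu/\Delta$ and $\vartheta=\arctan(2/z)$. Direct integration gives $I_0$, and integrating $d(u^n\Delta)/du$ gives the rest:
\[
I_0=\vartheta,\quad I_1=z-\frac{z^2}2\vartheta,\quad I_2=\frac{z^2}4(2I_0-3I_1),\quad I_3=\frac{z^2}6(4I_1-5I_2).
\]
The static monopole gives $\delta N_\ell=\lambda m^2N_0N_\ell\Phi_\ell/k$, with $\Phi_\ell=k\,\re\int(1-u)^\ell du/\Delta$. Explicitly,
\begin{equation}
\Phi_1=\Big(1+\frac{z^2}2\Big)\vartheta-z,\qquad\Phi_2=\Big(1+\frac{3z^2}2+\frac{3z^4}8\Big)\vartheta-2z-\frac{3z^3}4 .
\label{Phi}
\end{equation}

For the dipole we also need the next terms of the two sources,
\[
\tilde\sigma_N(\bm p)=N_0-\tfrac16(\bm p^2+m^2)N_2-\tfrac12S^{ij}p_ip_j,\qquad
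\tilde\sigma_N(\bm p')=-i\bm p'\!\cdot\bm e\,\big[N_1-\tfrac1{10}(\bm p'^2-k^2)N_3\big],
\]
where $S^{ij}=\frac16N_2\,{\rm diag}(1,1,-2)$. The term in $\bm p^2+m^2$ is proportional to $\kappa_1$ after integration, and so is imaginary. The term in $N_3$ gives $\lambda m^3QN_3/5$. The term in $S^{ij}$ is projected on $\ell=1$ by $(S^{ij}k_ik_j)k^l\to\frac25k^2S^{lj}k_j$, and gives
\[
-\tfrac16\lambda m^2N_1N_2\,\re\!\int\frac{du}\Delta\Big[\tfrac15k^2u^2(1-u)+u\Delta^2\Big].
\]
The real part of this integral is $k(z^2I_1+I_2)/5$. Altogether,
\begin{equation}
\delta N_1=\frac{\lambda m^2}k\Big[N_0\Phi_1-\frac{m^2N_2}{240}\Lambda\Big]N_1+\frac\lambda5m^3QN_3,\qquad\Lambda=(4-z^2)\vartheta+2z .
\label{cb}
\end{equation}

\emph{(c) Two scalar dipoles.} Now $\omega=2\Omega$ and $\Delta^2=\frac34m^2-(u-\frac12)^2k^2$. Equation (\ref{sW}) gives $\delta N_2=\lambda m^2N_1^2\,\Xi/k$, where
\begin{equation}
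\Xi=k\,\re\!\int\frac{u(1-u)}\Delta du=\re\Big[\frac{2-3z^2}4\arcsin\frac1{\sqrt3z}+\frac{\sqrt{3z^2-1}}4\Big].
\label{Xi}
\end{equation}
Here and below $\re\arcsin x=\pi/2$ for $x>1$.

\emph{(d) Static scalar and tensor wave.} Here $\Delta^2=(1-u)^2m^2-u^2\omega^2$. Conservation of $\tau_N^{\mu\nu}$ lets us write $\tilde\tau_N^{ij}=-\omega^2\Pi^{ij}$ and $\tilde\tau_N^{00}=-\Pi^{ij}p'_ip'_j$. We may set $\bm p^2=-m^2$ in the numerator, since the difference gives an imaginary term. Then
\begin{equation}
p_ip_j\tilde\theta^{ij}=-\omega^2\Pi^{ij}p_ip_j-\frac{m^2}2\big(\omega^2\Pi^{ii}-\Pi^{ij}p'_ip'_j\big).
\label{ptheta}
\end{equation}

At frequency $2\Omega$, $\Pi^{ij}=\frac12\mathcal I\,e^ie^j$ with $\mathcal I=\nu Mr^2$. The integrals $I_n$ for the present $\Delta$ are $I_0=\arctan(1/z)$, $I_1=z-z^2I_0$ and $I_2=z^2(I_0-3I_1)/2$. Therefore
\begin{gather}
\delta N_2=Q\mathcal I\,\re\!\int\frac{2\omega^2u^2-m^2(1-u)^2}\Delta\,du=\frac{m^2Q\mathcal I}k\Psi,\nonumber\\
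\Psi=\frac32z^2(1+z^2)\arctan\frac1z-z-\frac32z^3 .
\label{Psi}
\end{gather}

At frequency $\Omega$, $\Pi^{ij}$ starts linearly in $\bm p'$. Its $\ell=1$ part has the form $-i(\bm A\cdot\bm p'\,\delta^{ij}+B^ip'^j+B^jp'^i)$. Comparing $\tilde\tau_N^{00}$ with $\sum M_Ae^{-i\bm p'\cdot\bm x_A}$ gives $\bm A+2\bm B=\frac1{10}\bm e\sum M_Ay_A^3$. Since $2\bm p\cdot\bm p'=\omega^2-\bm p'^2$, the expression (\ref{ptheta}) factorizes as
\[
-i(\bm p'^2-\omega^2)\Big[\frac{m^2}2(\bm A+2\bm B)\cdot\bm p'+\omega^2\bm B\cdot\bm p\Big].
\]
The graviton denominator cancels, as it should for a mode that cannot propagate. We are left with
\begin{equation}
\delta N_1=-\frac15m^3Q\sum_AM_Ay_A^3=\frac15m^3Q\,\nu M\xi r^3 .
\label{cd}
\end{equation}

\emph{(e) Two scalars producing a tensor wave.} The tensor amplitude at $\omega=2\Omega$ is $-\frac12\omega^2\mathcal I\,e^ie^j$ at leading order. In (\ref{tW}) we have $\Delta^2=m^2-(\omega_a-u\omega)^2$, and the transverse projection replaces $-p^ip'^j$ by $P^iP^j$. The pairs $(0,2)$ and $(1,1)$ give $\frac13\Omega^3(N_1^2H_1-QN_2H_2)\,e^ie^j$, where
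\begin{equation}
H_j=\re\!\int_0^1(\mu^2-j^2u^2)^{3/2}du=\re\Big[\frac{3\mu^4}{8j}\arcsin\frac j\mu+\frac{5\mu^2-2j^2}8\sqrt{\mu^2-j^2}\Big].
\label{H}
\end{equation}
The near-zone stress also changes, because the forces $\bm F_A=-q_A\nabla\varphi_{\rm reg}$ enter the virial identity:
\[
\int\tau_N^{ij}d^3x=\frac12\frac{d^2}{dt^2}\sum_AM_Ax_A^ix_A^j-\sum_Ax_A^{(i}F_A^{j)} .
\]
By (\ref{reg}), the last term contributes $\frac13\Omega^3(\mu^3QN_2-KN_1^2)\,e^ie^j$. The two effects together amount to
\begin{equation}
\delta\mathcal I=\frac\Omega6\big[QN_2(H_2-\mu^3)+N_1^2(K-H_1)\big].
\label{ce}
\end{equation}

\subsection{The luminosity}

In GR the circular luminosity is \cite{Blanchet}
\[
\tfrac{32}5\nu^2v^{10}\Big[1-\big(\tfrac{1247}{336}+\tfrac{35}{12}\nu\big)v^2+4\pi M\Omega\Big],
\]
and $\rho_2=-1+\nu/3$. The 1PN tensor moments are built from $T^{00}+T^{ii}$ and $T^{0i}$. The scalar field adds $(\dot\varphi^2-V)/2\pi$ to the first of these, which in the near zone is of relative order $v^4$. The moments therefore keep their GR form, with effective masses $M_A(1+\frac32v_A^2-\cG M_B/r)$. The remaining changes are the factor $\rho^4$ and the term (\ref{ce}).

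For the scalar we insert the orbit (\ref{orbit}) into (\ref{amp}) and add cases (a)--(d). The dipole receives one more term, $\sum q'_Ay_A[\varphi_{\rm reg}(\bm x_A)-mQ]$, from the charges induced by the regular field. We write $N_\ell=\nu M(\cG M/v^2)^\ell\hat N_\ell$ and $k_j=\sqrt{j^2-\mu^2}$, and take the angular average in (\ref{FS}). The octupole radiates at both $3\Omega$ and $\Omega$. The total luminosity is
\begin{equation}
\boxed{F=\frac{\nu^2}{\cG^2}\Big\{\frac{32}5v^{10}\big(1+f_2v^2+f_3v^3\big)+\frac{k_1^3}3v^8\hat N_1^2+\frac{k_2^5}{30}v^{10}\hat N_2^2+\Big(\frac{k_3^7}{840}+\frac{k_1^7}{4200}\Big)s_3^2v^{12}\Big\}}
\label{flux}
\end{equation}
with an error $O(v^{14})$, up to logarithms. A term containing $k_j$ is absent when $\mu>j$.

The tensor coefficients are
\begin{align}
f_2&=-\frac{1247}{336}-\frac{35\nu}{12}+\frac83(\epsilon-\bar\beta)-\frac23\epsilon\mu^2,\\
f_3&=\frac{4\pi}\cG+\frac{\ab s_2(3H_2+\mu^3)-\nu s_1^2(3H_1+K)}{9\cG}.
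\end{align}
The scalar quadrupole, with $z=\mu/k_2$, is
\begin{align}
\hat N_2={}&s_2+v^2\Big[2\rho_2s_2-\frac{11-\mu^2}{14}s_4-t_2\Big]+v^3\big[2\rho_3s_2+2\nu\zeta_3s_1\big]\nonumber\\
&+\frac{v^3}{\cG k_2}\Big[\frac\pi2(8-\mu^2)s_2+\mu^2\big(\lambda\ab s_2\Phi_2+\lambda\nu s_1^2\,\Xi+\ab\Psi\big)\Big].
\end{align}
The scalar dipole, with $z=\mu/k_1$, is
\begin{equation}
\hat N_1=(1+\Gamma)\big(s_1+d_2v^2+d_3v^3+d_4v^4+d_5v^5\big),
\end{equation}
where
\begin{align}
\Gamma={}&\frac{v^3}{\cG k_1}\Big\{\frac\pi2(2-\mu^2)\Big(1-\frac{\nu v^2}2\Big)+\lambda\mu^2\Big[(\ab+\nu n_0v^2)\Phi_1-\frac{\nu\mu^2s_2v^2}{240}\Lambda\Big]\Big\},\nonumber\\
d_2={}&s_1\rho_2-\frac{6-\mu^2}{10}s_3-t_1,\qquad d_3=s_1\rho_3+\ab\zeta_3,\nonumber\\
d_4={}&d_4^{(0)}+s_1\rho_4^{(m)}+\ab\zeta_4^{(m)}-\frac{3\mu^2s_3}{10}\Big(a_0-\epsilon+\frac{\epsilon\mu^2}6\Big)+\mu^2\Big[\frac{\mu^2-16}{280}s_5-\frac{t_3}{10}-\frac{t'}2\Big],\label{dn}\\
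d_5={}&s_1\rho_5+\ab\zeta_5-\frac{3(6-\mu^2)}{10}(s_3\rho_3+\nu s_2\zeta_3)-\nu t_0\zeta_3\nonumber\\
&+\frac\mu\cG\Big[\nu n_0s_1'+\ab\mu^2\Big(\frac{s_3'}6+\frac{\lambda s_3+\xi}5\Big)\Big].\nonumber
\end{align}
The constant $d_4^{(0)}$ does not depend on $m$ or $\lambda$. It is the $v^4$ coefficient of the dipole mode in the massless theory with the same $M_A(\varphi)$, obtained in Secs.~V and VI of \cite{BBT}. Equivalently, $s_1d_4^{(0)}$ is fixed by equating (\ref{flux}) at $\mu=0$ with the circular luminosity of that paper. It drops out when $\alpha_1=\alpha_2$.

\subsection{Limiting cases}

Take first a test charge orbiting a black hole, so that $X_1\to0$ and $\alpha_2=\beta_2=0$. Then (\ref{dn}) gives
\[
d_2=-\frac{26-\mu^2}{10}\alpha_1,\qquad d_4-d_4^{(0)}=\Big(\frac{3\mu^2}{70}+\frac{\mu^4}{280}\Big)\alpha_1 .
\]
This can be checked independently. In terms of the harmonic radius $\varrho$, the regular $\ell=1$ solution of the Klein--Gordon equation on the Schwarzschild background is
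\[
\varrho-\frac{k^2\varrho^3}{10}+\frac{k^4\varrho^5}{280}-\Big(\Omega^2-\frac{m^2}2\Big)M\varrho^2+\dots
\]
Evaluating it at $\varrho=M(v^{-2}-1)$ and multiplying by $d\tau/dt=\sqrt{1-3v^2}$ reproduces both coefficients.

Next let $\mu\gg1$, still with $mr\ll1$. Since $\nu s_1^2-\ab s_2=-\alpha_1\alpha_2$, $\cL_3$ tends to $-\epsilon\mu^3\rho^2/6$. This is the $m^3$ term of the Yukawa interaction. In the same limit (\ref{ce}) becomes $-\frac m3QN_2-\frac m6N_1^2$. If only one body is charged, this changes its mass in the quadrupole by $-mq^2/2$. Together with the shift $mq^2$ absorbed in Sec.~\ref{s3}, the change is $+mq^2/2$. This equals the finite part of the Yukawa self-energy, as the equivalence principle requires.

Finally let $m\to0$ at fixed cubic coupling $\lambda m^2$. An instantaneous treatment of both scalar lines would replace $\Delta$ by $m$ in case (b) and give $\delta N_1/N_1=\lambda mQ/2$. This diverges as $1/m$, which is the infrared behavior noted in \cite{DSS}. The full term $\lambda m^2Q\Phi_1/k$ has the finite limit $\pi\lambda m^2Q/2\Omega$.

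\section{Application to binary systems: universal charges and PSR 1913+16}
\label{s5}

Neglecting the self-gravity of the bodies, as in \cite{DC,GS}, we have $\alpha_A=1/\sqrt3$, $\beta_A=0$, $\cG=4/3$ and $s_1=0$. Equation (\ref{flux}) becomes $F=\frac{18}5\nu^2v^{10}\hat F$, with
\begin{align}
\hat F={}&1-v^2\Big(\frac{341}{112}+\frac{35\nu}{12}+\frac{\mu^2}6\Big)+v^3\Big(3\pi+\frac{3H_2+\mu^3}{36}\Big)\nonumber\\
&+\frac{k_2^5}{576}\Big\{1-v^2\Big[\frac{145-211\nu}{21}+\frac{1+18\nu}{42}\mu^2\Big]\nonumber\\
&\qquad\quad+v^3\Big[\frac{\mu^3}9+\frac{3\pi(8-\mu^2)}{4k_2}+\frac{3\mu^2}{2k_2}\Big(\Psi+\Big(1+\frac{f_0'''}{3f_0''^2}\Big)\Phi_2\Big)\Big]\Big\}\nonumber\\
&+v^2(1-4\nu)\Big[\frac{k_1^3(16-\mu^2)^2}{5760}+\frac{k_3^7}{16128}+\frac{k_1^7}{80640}\Big]+O(v^4).
\label{fR}
\end{align}
Here $\mu^2=1/(3f_0''\Omega^2)$ and $z=\mu/k_2$. For these bodies the coefficient $f_0'''$ first enters the luminosity at 1.5PN order.

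The binding energy is $E=\Omega\,dL/d\Omega-L$, with $L$ evaluated on the orbit and $m$ held fixed. From (\ref{Ln}),
\begin{equation}
E=-\frac{\nu Mv^2}2\Big[1-\frac{5+\nu-5\mu^2}{12}v^2-\frac7{36}\mu^3v^3\Big].
\end{equation}
The balance $\dot E=-F$ then gives the decay of the period $T=2\pi/\Omega$ through 1.5PN order:
\begin{equation}
\dot T=-\frac{144\pi}5\nu v^5\,\hat F\,\Big[1+\frac{10+2\nu+5\mu^2}{12}v^2-\frac7{18}\mu^3v^3\Big].
\end{equation}

The orbit of PSR 1913+16 is slow but eccentric. Equation (\ref{amp}) holds for any orbit, and for universal charges it gives the leading luminosity directly. Let $b_j=(1-\mu^2/j^2)^{1/2}$ for $j>\mu$, and $b_j=0$ otherwise. By (\ref{FS}), the scalar quadrupole adds a fraction $b_j^5/18$ to the tensor power in the $j$th harmonic.

The monopole now radiates too. With $W=-\cG M_1M_2/r$, Eq.~(\ref{amp}) gives $\sqrt3N_0=M-E_{\rm kin}+2W-k^2\mathcal I/6$. Energy conservation and the virial relation $\ddot{\mathcal I}/2=2E-W$ reduce its oscillating part to $(8\omega^2+m^2)\mathcal I_\omega/6$. On a Kepler ellipse of semi-major axis $a$ and eccentricity $e$, $\mathcal I_{j\Omega}=-2\nu Ma^2J_j(je)/j^2$. Hence
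\begin{equation}
F=\frac{32}5\nu^2M^2a^4\Omega^6\sum_{j\ge1}\Big[g(j,e)\Big(1+\frac{b_j^5}{18}\Big)+\frac5{432}\,b_j(9-b_j^2)^2\,j^2J_j^2(je)\Big],
\label{ecc}
\end{equation}
where $\Omega^2a^3=4M/3$ and $g(j,e)$ is the Peters--Mathews function \cite{PM}.

Both scalar terms increase with $b_j$ on $[0,1]$. For a given orbit the scalar power therefore decreases with $m$. The sums at $m=0$ are \cite{PM}
\[
\sum_jg(j,e)=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}},\qquad\sum_jj^2J_j^2(je)=\frac{e^2(4+e^2)}{16(1-e^2)^{7/2}} .
\]
They give a sharp bound on the ratio of scalar to tensor power,
\begin{equation}
0\le\frac{F_S}{F_T}\le\frac1{18}+\frac5{108}\,\frac{e^2(4+e^2)}{1+\frac{73}{24}e^2+\frac{37}{96}e^4}.
\end{equation}
For the eccentricity $e=0.617$ of PSR 1913+16 the upper limit is $0.090$.

Equation (\ref{ecc}) replaces the quadrupole formula of \cite{DC}. It contains no term linear in $f_0''$ with four time derivatives of the quadrupole. In \cite{DC} that term came from a part of the pseudo-tensor proportional to $\delta^\lambda_\alpha$, which has no time-space component and carries no energy flux. The nonzero interval for $f_0''$ inferred there therefore does not follow.

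\section{Concluding remarks}
\label{s6}

We have extended the luminosity of circular binaries with a massive scalar from 0PN to 1.5PN order. At half-integer orders the mass produces effects with no massless counterpart. The Yukawa cloud shifts the orbit, scatters the scalar wave, and converts scalar and tensor waves into each other. The last effect changes the tensor luminosity even when no scalar wave can escape.

The expansion requires $mr\ll1$. This covers the whole range in which the low scalar harmonics radiate, but not a Yukawa range comparable to the orbit. It is also not uniform close to a threshold, where the Coulomb factor (\ref{ca}) must be resummed and the drift of the frequency taken into account. Eccentric orbits have been treated only at leading order and for universal charges.

We have not derived a new observational bound. Pure $R^2$-gravity with so light a scalaron is already excluded \cite{BG,GS}. However, the derivation used only the action (\ref{action}). Equation (\ref{flux}) therefore applies unchanged to massive scalar-tensor theories in which ordinary matter is weakly coupled and compact stars carry large charges. For those theories it supplies the luminosity needed to build 1.5PN inspiral templates.

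\end{document}
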